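\documentclass[a4paper,oneside,10pt]{amsart}

\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\kb}{\overline{\mathfrak{k}}}
\newcommand{\la}{\langle}
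\newcommand{\ra}{\rangle}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[subsection]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Fourier-Mukai transforms of a generic stable sheaf]
{Mukai's 2-form and Fourier-Mukai transforms of a generic stable sheaf
on an abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Let $M_H(v)$ be the moduli space of stable sheaves on an abelian surface $X$
over a field $\fk$, where $v$ is a primitive Mukai vector with
$\la v^2\ra>0$. A Fourier-Mukai transform $\Phi:\D(X)\to\D(X')$ may send
every member of $M_H(v)$ to an unstable sheaf, or to a complex with two
cohomology sheaves. Following a suggestion of Bridgeland, Yoshioka \cite{Y2}
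showed for $\fk=\mathbb{C}$ that this can be repaired. If $\Phi$ is followed
by a suitable autoequivalence of $\D(X')$, and possibly by the dual, then a
general member of $M_H(v)$ goes to a stable sheaf with Mukai vector
$\pm\Phi(v)$. Minamide, Yanagida and Yoshioka \cite[Thm.~5.4.1]{MYY}
extended this theorem to an arbitrary field.

Both proofs estimate the dimension of a family of unstable objects.
The proof in \cite{Y2} depends on the determination of the Albanese variety
of $M_H(v)$ in \cite{Y1}. It then uses families of 2-extensions, the dimension
of the stack of semi-homogeneous sheaves, and a separate induction for each
way in which stability can fail. The proof in \cite{MYY} crosses walls for
Bridgeland's stability conditions. It bounds the Harder-Narasimhan strata by
reduction to finite fields, a wall crossing formula for weighted numbers of
objects, the dimension formula for stacks of semi-stable sheaves and the
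Lang-Weil estimate.

The purpose of this note is to replace these estimates by one inequality of
linear algebra. We follow a single object, the sheaf $E$ at a generic point
of $M_H(v)$. Mukai's 2-form is additive in exact triangles, and it is
non-degenerate for $E$. Hence, if $E$ is a successive extension of objects
$F_1,\dots,F_s$ defined over the same field as $E$, then
\begin{equation}\label{eq:key}
\dim\Ext^1(E,E)\le\sum_{i=1}^s\dim\Ext^1(F_i,F_i).
\end{equation}
It follows in a few lines that $E$ can lose its stability only on a wall
defined by an isotropic vector $w$ with $\la v,w\ra=1$. The reflection in such
a wall comes from a contravariant Fourier-Mukai functor, and we find the
required autoequivalence by minimizing a positive integer.
We need no moduli of complexes and no counting of points. Nothing is used
about the non-emptiness, the irreducibility or the Albanese variety of
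$M_H(v)$, and there is no division into cases according to $\Phi$ or $v$.

Several ingredients are taken from earlier work.
The additivity of the 2-form is well known \cite[\S\,10]{HL}. It underlies the
comparison of moduli of sheaves with 0-cycles, for example in
O'Grady's paper \cite{OG}.
The description of the walls at which we arrive, and the contravariant
functors, are those of \cite{Y2} and \cite[\S\,5]{MYY}.
The translation of wall crossing into the geometry of the positive cone of
$v^\perp$ is due to Yoshioka \cite{Y3} and to Bayer and Macr\`i \cite{BM2}.
The new point is the use of \eqref{eq:key}.

The note is organized as follows.

In \S\,\ref{sect:stability}, we collect standard properties of stability
conditions on an abelian surface. We quote their existence and their
deformation theory. Their invariance under Fourier-Mukai transforms
(\S\,\ref{subsect:planes}) and their relation with Gieseker's stability
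(\S\,\ref{subsect:Gieseker}) are usually stated over $\mathbb{C}$,
so we include short proofs.

The main step is \S\,\ref{sect:generic}. We prove \eqref{eq:key} in
\S\,\ref{subsect:form}, and deduce in \S\,\ref{subsect:walls} where a generic
sheaf remains semi-stable (Corollary~\ref{cor:segment}).

In \S\,\ref{sect:application}, we recall the functor attached to a wall and
prove the theorem (Theorem~\ref{thm:main}).

The appendix \S\,\ref{sect:appendix} contains a lemma on inseparable
extensions, which is needed only in positive characteristic.

\section{Stability conditions on an abelian surface}
\label{sect:stability}

\subsection{Preliminaries}

Let $X$ be an abelian surface over $\fk$, and $H$ an ample divisor on $X$.
We write $\kb$ for the algebraic closure of $\fk$, and $\Omega$ for an
algebraically closed field containing $\kb$. Sheaves and complexes are taken
on $X_\Omega$ unless another field is specified.

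The Mukai lattice is $\Lambda:=\Z\oplus\NS(X_\Omega)\oplus\Z$ with
\[
\la(r,\xi,a),(r',\xi',a')\ra:=(\xi,\xi')-ra'-r'a.
\]
It is independent of $\Omega$, and it is even of signature $(2,\rho)$, where
$\rho:=\rk\NS(X_\Omega)$. We set $v(F):=(\rk F,c_1(F),\chi(F))$, so that
$\chi(F,F')=-\la v(F),v(F')\ra$. We also set
\[
e(F):=\dim\Ext^1(F,F).
\]
If $F$ lies in the heart of a $t$-structure, then Serre duality gives
\begin{equation}\label{eq:RR}
e(F)=\la v(F)^2\ra+2\dim\End(F).
\end{equation}
By an \emph{equivalence} we mean a Fourier-Mukai transform, and by an
\emph{anti-equivalence} the composite of one with the derived dual
$F\mapsto F^\vee$. Both induce isometries of Mukai lattices, which we denote
by the same letters. If the functor is defined over $\fk$, then the isometry
commutes with the action of $G:=\Aut(\kb/\fk)$.

For sheaves, (semi-)stability is meant in the sense of Gieseker with respect
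to $H$. We call $(r,\xi,a)$ \emph{positive} if $r>0$, or if $r=0$ and
$(\xi,H)>0$. If $v$ is primitive and $H$ is general with respect to $v$, then
every semi-stable sheaf with Mukai vector $v$ is stable. This is the only
property of a general $H$ that we use.

\begin{fct}\label{fct:sheaves}
\begin{enumerate}
\item
We have $\la v(F)^2\ra\ge0$ if $F$ is a torsion sheaf or a
$\mu$-semi-stable sheaf.
\item
For a $G$-invariant $u\in\Lambda$, the stable sheaves with Mukai vector $u$
have a moduli scheme $M_H(u)$ over $\fk$. It is empty or smooth of dimension
$\la u^2\ra+2$, with tangent spaces $\Ext^1(F,F)$. It is projective if all
semi-stable sheaves with Mukai vector $u$ are stable.
\item
A universal family exists \'etale locally on $M_H(u)$. It exists globally if
$\la u,v(V)\ra=\pm1$ for some $V\in\D(X)$.
\end{enumerate}
\end{fct}

Claim (1) is clear for torsion sheaves, and is otherwise the Bogomolov
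inequality (see \cite[Thm.~1.1]{Ko} for positive characteristic).
For (2) and (3), see \cite{Ma}, \cite{La1}, \cite{Mu2} and
\cite[\S\S\,4.5, 4.6]{HL}. The smoothness holds in all characteristics,
because $\Pic_X$ is smooth and the trace $\Ext^2(F,F)\to H^2(\cO_X)$ is
bijective for a simple sheaf $F$.

We shall often use the following elementary fact.

\begin{fct}\label{fct:cone}
In a real quadratic space of signature $(1,\rho)$, the set
$\{x\ne0\mid\la x^2\ra\ge0\}$ has two connected components. If $x$ and $y$
lie in the same component, then $\la x,y\ra\ge0$, and equality holds only if
$x$ and $y$ are isotropic and proportional.
\end{fct}

\subsection{Positive planes and Fourier-Mukai transforms}
\label{subsect:planes}

Let $\beta,\omega\in\NS(X_\Omega)_\R$ with $\omega$ ample. Let
$\fT_{(\beta,\omega)}$ be the category generated under extensions by torsion
sheaves and $\mu_\omega$-semi-stable sheaves of slope $>(\beta,\omega)$.
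Let $\fF_{(\beta,\omega)}$ be generated by $\mu_\omega$-semi-stable sheaves of
slope $\le(\beta,\omega)$. We set
\[
\fA_{(\beta,\omega)}:=\la\fF_{(\beta,\omega)}[1],\fT_{(\beta,\omega)}\ra,
\qquad
Z_{(\beta,\omega)}(u):=\la e^{\beta+\sqrt{-1}\omega},u\ra.
\]
All stability conditions are required to have the support property with
respect to $\Lambda$. In particular, semi-stable objects have Jordan-H\"older
filtrations.

\begin{fct}\label{fct:Bridgeland}
\begin{enumerate}
\item
$\sigma_{(\beta,\omega)}:=(\fA_{(\beta,\omega)},Z_{(\beta,\omega)})$ is a
stability condition.
\item
The map $\sigma\mapsto Z$ from the space of stability conditions to
$\Hom(\Lambda,\mathbb{C})$ is a local homeomorphism.
For a fixed object with primitive Mukai vector, stability is an open
condition on $\sigma$ and semi-stability is a closed condition.
\end{enumerate}
\end{fct}

Claim (1) is due to Bridgeland \cite{Br2}. For an arbitrary $\Omega$, see
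\cite[Thm.~6.6]{Ko} and \cite[\S\,4]{La2}, where the correction term vanishes
for abelian surfaces. Claim (2) belongs to the general theory on triangulated
categories (\cite{Br1}, \cite{Ba}, \cite[\S\,9]{Br2}, \cite[Prop.~3.3]{BM1}).

A \emph{positive plane} is a 2-dimensional positive definite subspace
$P\subset\Lambda_\R$. The ample cone of an abelian surface is a component of
the positive cone. So $P$ is spanned by the real and imaginary parts of
$e^{\beta+\sqrt{-1}\omega}$ for a unique pair $(\beta,\omega)$ as above, and
then $\ker Z_{(\beta,\omega)}=P^\perp$.

Let $Z:\Lambda_\R\to\mathbb{C}$ be any linear map with kernel $P^\perp$.
For $z\ne0$, the space $Z^{-1}(\R z)$ has signature $(1,\rho)$, and the
negative definite hyperplane $P^\perp$ separates the two components in
Fact~\ref{fct:cone}. Hence Fact~\ref{fct:cone} applies to any two vectors of
non-negative square whose images under $Z$ lie on the same ray.

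The next two statements follow \cite{HMS} and \cite[\S\S\,10, 15]{Br2}.

\begin{lem}\label{lem:points}
Let $\sigma$ be a stability condition with $\ker Z=P^\perp$ for a positive
plane $P$.
\begin{enumerate}
\item
We have $e(F)\ge2$ for all $F\ne0$. In particular, $\la v(F)^2\ra\ge0$ if $F$
is $\sigma$-stable.
\item
A semi-stable sheaf (resp.\ a $\sigma$-semi-stable object) with primitive
isotropic Mukai vector is stable (resp.\ $\sigma$-stable).
\item
If $e(F)=2$ and $v(F)$ is primitive, then $F$ is $\sigma$-stable and is a
shift of a stable sheaf.
\end{enumerate}
\end{lem}

\begin{proof}
We recall Mukai's lemma \cite{Mu3}: for a triangle $A\to F\to B\to A[1]$ with
$\Hom(A,B)=0$, we have $e(F)\ge e(A)+e(B)$. Indeed, consider the space of
morphisms from this triangle to its shift. It injects into $\Ext^1(F,F)$
since $\Hom(A,B)=0$, and it surjects onto $\Ext^1(A,A)\oplus\Ext^1(B,B)$
since $\Ext^2(B,A)=0$.

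(1) We filter $F$ by its cohomology sheaves, and these by their torsion and
Harder-Narasimhan filtrations. Each factor has $e\ge2$ by
Fact~\ref{fct:sheaves}\,(1) and \eqref{eq:RR}. So $e(F)$ is at least twice
the number of factors.

(2) The Mukai vectors of the stable factors have non-negative squares, and
their images under $Z_{(0,H)}$ (resp.\ $Z$) lie on one ray. Their sum is
isotropic, so they are proportional by Fact~\ref{fct:cone}. As the sum is
primitive, there is only one factor.

(3) The filtration in (1) has only one factor, and then $v(F)$ is isotropic
by \eqref{eq:RR}. By (1) and Mukai's lemma, the Harder-Narasimhan filtration
for $\sigma$ also has only one factor. Now (2) applies.
\end{proof}

\begin{prop}\label{prop:unique}
Every stability condition $\sigma$ with $\ker Z=\ker Z_{(\beta,\omega)}$ lies
in the $\widetilde{\GL}{}^+(2,\R)$-orbit of $\sigma_{(\beta,\omega)}$.
\end{prop}

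\begin{proof}
By Lemma~\ref{lem:points}\,(3), $\cO_X$ and all skyscraper sheaves $\cO_x$
are $\sigma$-stable. Their phases satisfy
$\phi(\cO_X)<\phi(\cO_x)<\phi(\cO_X)+2$. The $\phi(\cO_x)$ are congruent
modulo 2, so they coincide. We may thus assume that $\phi(\cO_x)=1$ and that
$Z$ is $Z_{(\beta,\omega)}$ or its complex conjugate.

Let $\fB$ be the heart of $\sigma$. If $F\in\fB$ is $\sigma$-stable and is not
a skyscraper sheaf, then $\Hom(F,\cO_x[i])=0$ for all $x$ and $i\ne0,1$, by
stability and Serre duality. So $F$ is a complex of vector bundles in degrees
$-1$ and $0$. Hence every object of $\fB$ has cohomology only in these
degrees, with $H^{-1}$ torsion free. It follows that $\fB$ is the tilt of
$\Coh(X_\Omega)$ at a torsion pair $(\fT,\fF)$ \cite[Lem.~1.1.2]{P}, and that
$\fT$ contains all torsion sheaves. In particular
$\operatorname{Im}Z(\cO_D)\ge0$ for a curve $D$, so $Z=Z_{(\beta,\omega)}$.

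Now $Z$ is a stability function on both $\fB$ and $\fA_{(\beta,\omega)}$.
Hence $\fT\cap\fF_{(\beta,\omega)}=0$ and $\fT_{(\beta,\omega)}\cap\fF=0$.
Since torsion classes are closed under quotients, we get
$\fT=\fT_{(\beta,\omega)}$.
\end{proof}

Thus the (semi-)stable objects depend only on the plane $P$. We call them
\emph{$P$-(semi-)stable}, and we write $Z_P:=Z_{(\beta,\omega)}$.

\begin{cor}\label{cor:invariance}
\begin{enumerate}
\item
Let $\Psi$ be an equivalence or an anti-equivalence between the derived
categories of two abelian surfaces. Then $F$ is $P$-(semi-)stable if and only
if $\Psi(F)$ is $\Psi(P)$-(semi-)stable.
\item
For a fixed object with primitive Mukai vector, $P$-stability is an open
condition on $P$ and $P$-semi-stability is a closed condition.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), we transport $\sigma_{(\beta,\omega)}$ by $\Psi$. If $\Psi$ is
contravariant, we also negate the phases and conjugate the central charge.
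The new central charge has kernel $\Psi(P)^\perp$, so
Proposition~\ref{prop:unique} applies.
Claim (2) follows from Fact~\ref{fct:Bridgeland}\,(2) and
Proposition~\ref{prop:unique}.
\end{proof}

\subsection{Comparison with Gieseker's stability}
\label{subsect:Gieseker}

We need the following form of the large volume limit
(cf.\ \cite[\S\,14]{Br2}, \cite[\S\,6]{T}, \cite[\S\,3]{MYY}).

\begin{prop}\label{prop:Gieseker}
Let $v$ be positive. There is a positive plane $P(H,v)$, independent of
$\Omega$ and spanned by $G$-invariant vectors of $\Lambda$, with the following
properties.
\begin{enumerate}
\item
A stable sheaf with Mukai vector $v$ is $P(H,v)$-stable.
\item
A $P(H,v)$-semi-stable object with Mukai vector $\pm v$ is a shift of a
semi-stable sheaf with Mukai vector $v$.
\end{enumerate}
\end{prop}

\begin{proof}
For an object $A$, we set $(r_A,d_A,a_A):=(\rk A,(c_1(A),H),\chi(A))$, and we
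let $(r,d,a)$ be the corresponding triple for $v$. Twisting by a multiple of
$H$, we may assume that $d>0$. We take $(\beta,\omega)=(0,tH)$, where $t$ is a
positive integer such that $T:=t^2(H^2)/2>d^3+|a|d$, and we drop
$(\beta,\omega)$ from the notation. We set
\[
\delta(A):=r_Ad-rd_A,\qquad \theta(A):=a_Ad-ad_A-T\delta(A).
\]
For $0\ne A\in\fA$, the sign of $\phi(A)-\phi(v)$ is that of $\theta(A)$.
For $0\ne N\in\fF$, we have $\delta(N)>0$. Moreover,
\begin{equation}\label{eq:large}
\la v(A)^2\ra\ge0,\quad 0\le d_A\le d,\quad\theta(A)\ge0
\quad\Longrightarrow\quad\delta(A)\le0.
\end{equation}
Indeed, if $\delta(A)\ge1$, then $r_A\ge1$. The Hodge index theorem gives
$2r_Aa_A\le(c_1(A)^2)\le d^2$, so $a_A\le d^2$ and $\theta(A)<0$.

(1) A stable sheaf $E$ with $v(E)=v$ lies in $\fT$. If it is not stable in
$\fA$, then it has a stable proper subobject $A$ with $\theta(A)\ge0$. This
$A$ is a sheaf, and it is an extension of a subsheaf $I\subset E$ by some
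$N\in\fF$. We have $\delta(I)\ge0$ by the stability of $E$, while
$\delta(A)\le0$ by \eqref{eq:large}. Hence $N=0$ and $\delta(A)=0$. Thus $A$
is a proper subsheaf with $\delta(A)=0$ and $a_Ad\ge ad_A$, which contradicts
the stability of $E$.

(2) After a shift, the object $E$ lies in $\fA$, and then $v(E)=v$ since $d>0$.
If $\rk H^0(E)>0$, then the last factor $Q$ of the slope Harder-Narasimhan
filtration of $H^0(E)$ is a quotient of $E$ in $\fA$. So $\delta(Q)\le0$ by
\eqref{eq:large}, and $\delta\le0$ also on the factors of larger slope. In any
case, $\delta\le0$ on the torsion subsheaf of $H^0(E)$ and on $H^{-1}(E)[1]$.
All these values vanish, since their sum is $\delta(E)=0$. Hence $E$ is a
sheaf, and if $r>0$, then it is $\mu$-semi-stable modulo a 0-dimensional
subsheaf. So every subsheaf $A$ with $\delta(A)=0$ lies in $\fT$, and is a
subobject of $E$ in $\fA$. Therefore $a_Ad\le ad_A$ for all such $A$, which
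means that $E$ is pure and semi-stable.
\end{proof}

\section{The wall crossing behavior of a generic sheaf}
\label{sect:generic}

From now on, $v$ is the Mukai vector of an object of $\D(X)$. We assume that
it is primitive and positive, and that $\la v^2\ra=2\ell>0$.

\subsection{The rank of Mukai's 2-form}
\label{subsect:form}

\begin{defn}
Let $K$ be the separable closure of the function field of an irreducible
component of $M_H(v)_{\kb}$. By Fact~\ref{fct:sheaves}\,(3), the natural
$K$-valued point of $M_H(v)$ is represented by a sheaf $E$ on $X_K$. We call
$E$ a \emph{generic sheaf} of $M_H(v)$.
\end{defn}

In this section, we fix a generic sheaf $E$ and take $\Omega:=\overline{K}$.
An object $F\in\D(X_K)$ is called $P$-(semi-)stable if $F_\Omega$ is so.

\begin{lem}\label{lem:key}
If $E$ is a successive extension of $F_1,\dots,F_s\in\D(X_K)$, then
$e(E)\le\sum_ie(F_i)$.
\end{lem}

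\begin{proof}
Every $F\in\D(X_K)$ has a $K$-linear Kodaira-Spencer map
$\kappa_F:\Der_{\kb}(K)\to\Ext^1(F,F)$ (cf.\ \cite[\S\,10.1]{HL}).
To describe it, represent $F$ by a bounded complex of vector bundles with
differential $d$. A derivation $\partial$ of $K$ acts on $\cO_{X_K}$. On each
member $U_\alpha$ of an affine covering, choose derivations $\nabla_\alpha$ of
the terms of the complex lying over $\partial$. Then $\kappa_F(\partial)$ is
the class of the \v{C}ech cocycle with components $\nabla_\alpha-\nabla_{\alpha'}$
and $[d,\nabla_\alpha]$. We consider the bilinear form on $\Der_{\kb}(K)$
given by
\[
\tau_F(\partial,\partial')
:=\tr\bigl(\kappa_F(\partial)\circ\kappa_F(\partial')\bigr)
\in H^2(X_K,\cO_{X_K})\cong K.
\]
It factors through $\kappa_F$, so $\rk\tau_F\le e(F)$.

A triangle $F'\to F\to F''\to F'[1]$ can be represented by a termwise split
exact sequence of complexes of vector bundles. We choose the $\nabla_\alpha$
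compatibly with the splitting. Then the cocycles of $F$ are block triangular,
and their diagonal blocks are the cocycles of $F'$ and $F''$. Hence
$\tau_F=\tau_{F'}+\tau_{F''}$. In particular, $\tau_E=\sum_i\tau_{F_i}$.

Since $M_H(v)$ is smooth and $K$ is separable over the function field,
$\Der_{\kb}(K)$ is the tangent space of $M_H(v)$ at $E$. Thus $\kappa_E$ is
bijective, and $\tau_E$ is non-degenerate by Serre duality. Therefore
\[
e(E)=\rk\tau_E\le\sum_i\rk\tau_{F_i}\le\sum_ie(F_i).\qedhere
\]
\end{proof}

\subsection{The walls for a generic sheaf}
\label{subsect:walls}

\begin{defn}
Let $\fI$ be the set of $w\in\Lambda$ such that $\la w^2\ra=0$,
$\la v,w\ra=1$, and $w=v(W)$ for some object $W$ with $e(W)=2$.
\end{defn}

The last condition is preserved by equivalences and anti-equivalences.
By Lemma~\ref{lem:points}\,(3), it says that $w$ or $-w$ is the Mukai vector
of a stable sheaf. So it does not depend on $\Omega$.

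The following lemma is a variant of \cite[Lem.~5.1.2\,(3)]{MYY}.

\begin{lem}\label{lem:one}
Let $S$ and $S'$ be $P$-stable objects with $Z_P(S')\in\R Z_P(S)$ and
$\la v(S),v(S')\ra=1$. Then $\la v(S)^2\ra=0$.
\end{lem}

\begin{proof}
Since $\la v(S')^2\ra\ge0$ and $v(S')\ne0$, we have $\chi(S'(nH))\ne0$ for
some $n$. We twist by $nH$ and apply the transform defined by the Poincar\'e
bundle \cite{Mu1}. By Corollary~\ref{cor:invariance}\,(1), we may thus assume
that $\rk S'\ne0$.

By Fact~\ref{fct:cone}, $Z_P(S')$ is a positive multiple of $Z_P(S)$. So after
an even shift, $S'$ has the same phase as $S$. For every
$N\in\Pic^0(X_\Omega)$, the object $S'\otimes N$ is also stable of this phase.
It is not isomorphic to $S$, because $\Lambda$ is even. Hence
$\Ext^i(S'\otimes N,S)$ vanishes for $i\ne1$ and has dimension 1 for $i=1$.
This means that the transform of $S'^\vee\otimes S$ by the Poincar\'e bundle
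is a shifted line bundle. Therefore
\[
0=\la v(S'^\vee\otimes S)^2\ra
=(\rk S')^2\la v(S)^2\ra+(\rk S)^2\la v(S')^2\ra.
\]
Both terms are non-negative, so the first one vanishes.
\end{proof}

\begin{prop}\label{prop:wall}
If $E$ is $P$-semi-stable but not $P$-stable, then $Z_P(w)\in\R Z_P(v)$ for
some $w\in\fI$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:inseparable}, $E$ is a successive extension of
$P$-semi-stable objects $F_1,\dots,F_s\in\D(X_K)$ with the following property:
$(F_i)_\Omega$ is a successive extension of $n_i$ copies of a $P$-stable
object $S_i$ of the same phase as $E$, and $\dim\End(F_i)\le n_i$.
(In characteristic 0, we have $K=\Omega$, and this is a Jordan-H\"older
filtration with $n_i=1$.) We set $u_i:=v(S_i)$, so that $v=\sum_in_iu_i$.
Lemma~\ref{lem:key} and \eqref{eq:RR} give
$\la v^2\ra+2\le\sum_i(n_i^2\la u_i^2\ra+2n_i)$, that is,
\begin{equation}\label{eq:count}
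\sum_{i<j}n_in_j\la u_i,u_j\ra\le\sum_in_i-1.
\end{equation}

Let $I:=\{i\mid u_i\in\Q u_1\}$, and let $J$ be its complement. Since $v$ is
primitive and $E$ is not $P$-stable, $J$ is not empty. We set
$m:=\sum_{i\in I}n_i$ and $n:=\sum_{j\in J}n_j$. By Fact~\ref{fct:cone}, all
$\la u_i,u_j\ra$ are non-negative, and they are positive for $i\in I$,
$j\in J$. So \eqref{eq:count} yields
\[
mn\le\sum_{i<j}n_in_j\la u_i,u_j\ra\le m+n-1\le mn,
\]
and equality holds throughout. Thus $m=1$ or $n=1$. For $i\ne j$, we get
$\la u_i,u_j\ra=1$ if exactly one of $i,j$ lies in $I$, and $\la u_i,u_j\ra=0$
otherwise. By Lemma~\ref{lem:one}, all $u_i$ are isotropic, and so $e(S_i)=2$.
Hence $\la v,u_i\ra=n$ for $i\in I$, and $\la v,u_j\ra=m$ for $j\in J$.
Therefore one of the $u_i$ belongs to $\fI$.
\end{proof}

The lattice $v^\perp$ has signature $(1,\rho)$. We fix a connected component
$C$ of $\{x\in v^\perp\otimes\R\mid\la x^2\ra>0\}$. It is a convex cone, and
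every positive plane $P$ meets it in a ray. Up to an isomorphism
$P\cong\mathbb{C}$, the map $Z_P$ is the orthogonal projection to $P$. Hence
for $x\in P\cap C$ and $u\in\Lambda$,
\begin{equation}\label{eq:wall}
Z_P(u)\in\R Z_P(v)\iff\la u,x\ra=0.
\end{equation}
We say that $w\in\fI$ \emph{separates} $x_0,x_1\in C$ if
$\la w,x_0\ra\la w,x_1\ra<0$.

\begin{cor}\label{cor:segment}
Let $P_0,P_1$ be positive planes, and let $x_i\in P_i\cap C$. If $E$ is
$P_0$-stable and no element of $\fI$ separates $x_0$ and $x_1$, then $E$ is
$P_1$-semi-stable.
\end{cor}

\begin{proof}
Every $w\in\fI$ is the Mukai vector of a $P_0$-stable object by
Lemma~\ref{lem:points}\,(3). Since $\la v^2\ra>0$, Lemma~\ref{lem:one} and
\eqref{eq:wall} show that $\la w,x_0\ra\ne0$. So $x_t:=(1-t)x_0+tx_1$
satisfies $\la w,x_t\ra\ne0$ for all $w\in\fI$ and $0\le t<1$.

The positive planes containing $x_t$ correspond to the positive lines in
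$x_t^\perp\subset\Lambda_\R$, a space of signature $(1,\rho)$. They form a
bundle of open balls over $[0,1]$, so we can join $P_0$ to $P_1$ by a path
$P_t$ with $x_t\in P_t$. For $t<1$, Proposition~\ref{prop:wall} and
\eqref{eq:wall} show that $E$ is $P_t$-stable whenever it is
$P_t$-semi-stable. By Corollary~\ref{cor:invariance}\,(2), the set of such $t$
is open and closed in $[0,1)$. Hence it is all of $[0,1)$, and $E$ is
semi-stable at the limit $P_1$.
\end{proof}

\section{Application to Fourier-Mukai transforms}
\label{sect:application}

\subsection{The reflection associated to a wall}

We first show that the relevant walls are defined over $\fk$.

\begin{lem}\label{lem:Galois}
If $w\in\fI$ separates two $G$-invariant vectors $x_0,x_1\in C$, then $w$ is
$G$-invariant.
\end{lem}

\begin{proof}
Let $y$ be the point of the segment $[x_0,x_1]$ with $\la w,y\ra=0$. It is
$G$-invariant. Let $w'$ be a $G$-conjugate of $w$, and set $w_0:=v-\ell w$.
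The vectors $w,w',w_0$ are isotropic and pair positively with $v$. Together
with $v$, they lie in the space $y^\perp$ of signature $(1,\rho)$. By
Fact~\ref{fct:cone}, both terms on the right of
\[
1=\la v,w'\ra=\la w_0,w'\ra+\ell\la w,w'\ra
\]
are non-negative integers. One of them vanishes, so $w'$ is a positive
multiple of $w_0$ or of $w$. The first case is impossible, since
$\la w',x_0\ra=\la w,x_0\ra$ and $\la w_0,x_0\ra=-\ell\la w,x_0\ra$ have
opposite signs. Hence $w'=w$.
\end{proof}

The following functor is the one used in \cite{Y2} and \cite[\S\,5.1]{MYY}.

\begin{prop}\label{prop:reflection}
For a $G$-invariant $w\in\fI$, there is an anti-equivalence
$R_w:\D(X)\to\D(X)$ over $\fk$ which acts on $\Lambda$ as $1$ on $\Z v+\Z w$
and as $-1$ on its orthogonal complement.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:points} and Fact~\ref{fct:sheaves}, for a suitable sign,
$Y:=M_H(\pm w)$ is a non-empty smooth projective surface over $\fk$.
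It has a universal family $\mathbf{E}$, since $\la v,w\ra=1$.

The functor $\Theta:\D(Y)\to\D(X)$ with kernel $\mathbf{E}$ is an
equivalence. We recall Mukai's argument \cite[\S\,4]{Mu3}, which works in any
characteristic. The relative $\mathbf{R}\mathcal{H}om$ of the two pull-backs
of $\mathbf{E}$ is, locally on $Y\times Y$, a complex of vector bundles in
degrees $0,1,2$. It is exact outside the diagonal, which has codimension 2.
So its only cohomology sheaf is in degree 2. By Serre duality and the
universal property of $Y$, this sheaf is a line bundle on the diagonal.
Hence $\Theta$ is fully faithful, and it is an equivalence because $K_X$ is
trivial.

Under $\Theta$, the vector $w$ corresponds up to sign to the class
$\varrho_Y$ of a point. As $\la v,w\ra=1$, there is $V\in\D(X)$ with
$v(V)=\pm v$ and $\rk\Theta^{-1}(V)=1$. We set $L:=\det\Theta^{-1}(V)$ and
\[
R_w(F):=\Theta\bigl(\Theta^{-1}(F)^\vee\otimes L^{\otimes2}\bigr).
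\]
On numerical Chern characters on $Y_{\kb}$, the functor
$(\,\cdot\,)^\vee\otimes L^{\otimes2}$ acts by
$e^{c_1(L)}(r,\xi,a)\mapsto e^{c_1(L)}(r,-\xi,a)$. The fixed space of this
involution is spanned by $\varrho_Y$ and the class of $\Theta^{-1}(V)$.
So $R_w$ is an isometric involution of $\Lambda_\Q$ with fixed space
$\Q v+\Q w$.
\end{proof}

On $v^\perp$, the isometry $-R_w$ is the reflection in the vector $v-2\ell w$,
whose square is $-2\ell$. Explicitly, $-R_w(x)=x-2\la w,x\ra(v-2\ell w)$.
Thus $-R_w$ preserves $C$, and
\begin{equation}\label{eq:descent}
\la x_0,-R_w(x)\ra=\la x_0,x\ra+4\ell\la w,x_0\ra\la w,x\ra
\qquad(x_0,x\in C).
\end{equation}

\subsection{The main theorem}

\begin{thm}[{\cite{Y2}, \cite[Thm.~5.4.1]{MYY}}]\label{thm:main}
Let $\Phi:\D(X)\to\D(X')$ be a Fourier-Mukai transform between abelian
surfaces over an arbitrary field $\fk$. Let $v\in\Z\oplus\NS(X)\oplus\Z$ be
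primitive and positive with $\la v^2\ra>0$, and choose the sign so that
$v':=\pm\Phi(v)$ is positive. Let $H$ and $H'$ be ample divisors on $X$ and
$X'$, general with respect to $v$ and $v'$ respectively.

Then there are a Fourier-Mukai autoequivalence $\Xi$ of $\D(X')$ and a dense
open subset $U\subset M_H(v)$ with the following property. For $E\in U$,
the object $F:=\Xi\circ\Phi(E)$ or its dual $F^\vee$ is, up to shift, an
$H'$-stable sheaf with Mukai vector $v'$. This correspondence is a birational
map $M_H(v)\dashrightarrow M_{H'}(v')$.
\end{thm}

\begin{proof}
Since $X$ has a rational point, $v$ is the Mukai vector of an object of
$\D(X)$. Let $P_0:=P(H,v)$ and $P':=P(H',v')$ be the planes of
Proposition~\ref{prop:Gieseker}, and let $x_0$ be the primitive vector of
$\Lambda$ on the ray $P_0\cap C$. We consider all functors
\[
\Psi=\Phi\circ R_{w_1}\circ\dots\circ R_{w_n},\qquad n\ge0,
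\]
where the $w_i\in\fI$ are $G$-invariant. They are defined over $\fk$ and
satisfy $\Psi(v)=\pm v'$. Let $x_\Psi$ be the primitive vector of $\Lambda$ on
the ray $\Psi^{-1}(P')\cap C$. Then $x_0$ and $x_\Psi$ are $G$-invariant, and
$\la x_0,x_\Psi\ra$ is a positive integer. We choose $\Psi$ for which this
integer is minimal.

No $w\in\fI$ separates $x_0$ and $x_\Psi$. Indeed, such a $w$ would be
$G$-invariant by Lemma~\ref{lem:Galois}. Then $x_{\Psi\circ R_w}=-R_w(x_\Psi)$
would have a smaller pairing with $x_0$, by \eqref{eq:descent}.

Let $E$ be any generic sheaf of $M_H(v)$. It is $P_0$-stable by
Proposition~\ref{prop:Gieseker}\,(1), and hence $\Psi^{-1}(P')$-semi-stable
by Corollary~\ref{cor:segment}. So $\Psi(E)$ is $P'$-semi-stable by
Corollary~\ref{cor:invariance}\,(1). By Proposition~\ref{prop:Gieseker}\,(2),
it is a shift of a semi-stable sheaf with Mukai vector $v'$. This sheaf is
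stable because $H'$ is general.

In a family of complexes, being a shift of a stable sheaf is an open
condition. So the locus $U\subset M_H(v)$ where $\Psi(E)$ has this property
is open, and we have shown that it contains all generic points.
We set $\Xi:=\Psi\circ\Phi^{-1}$ if $n$ is even, and
$\Xi:=(\,\cdot\,)^\vee\circ\Psi\circ\Phi^{-1}$ if $n$ is odd. The dual occurs
an even number of times in $\Xi$, so $\Xi$ is a Fourier-Mukai transform by
Grothendieck duality. This proves the first claim.

The condition that no wall separates two vectors is symmetric, and it is
preserved by $\Psi$. So the same argument on $X'$ shows that $\Psi^{-1}$ sends
every generic sheaf of $M_{H'}(v')$ to a shift of a member of $M_H(v)$.
Hence $\Psi$ and $\Psi^{-1}$ induce mutually inverse rational maps.
\end{proof}

\section{Appendix}
\label{sect:appendix}

\subsection{Jordan-H\"older filtrations over a separably closed field}

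Let $K\supset\kb$ be a separably closed field and $\Omega:=\overline{K}$.
We fix $\sigma_{(\beta,\omega)}$ on $X_\Omega$ and a phase $\phi$. For a
finite extension $K\subset L\subset\Omega$, let $\cP_L$ be the category of
$F\in\D(X_L)$ such that $F_\Omega$ is zero or semi-stable of phase $\phi$.
The use of the push-forward below follows \cite[\S\,6.1]{MYY}.

\begin{lem}\label{lem:inseparable}
The category $\cP_K$ is abelian of finite length. If $F$ is an irreducible
object of $\cP_K$, then $F_\Omega$ is a successive extension of $n$ copies of
one stable object, and $\dim_K\End(F)\le n$.
\end{lem}

\begin{proof}
Let $A$ be a coherent sheaf on $X_L$, and $T\subset A_\Omega$ its torsion part
for the pair $(\fT_{(\beta,\omega)},\fF_{(\beta,\omega)})$. Since
$\Hom(T,A_\Omega/T)=0$, the Quot scheme of $A$ is unramified over $L$ at $T$.
As $L$ is separably closed, $T$ is defined over $L$. So the torsion pair and
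its tilt are defined over $L$, and base change to $\Omega$ is exact and
faithful on the tilt. Hence $\cP_L$ is abelian of finite length.

Let $p:X_L\to X_K$ be the projection. The ring $L\otimes_K\Omega$ is local
with residue field $\Omega$. So for $B\in\cP_L$,
\begin{equation}\label{eq:push}
\text{$(p_*B)_\Omega$ is a successive extension of $[L:K]$ copies of
$B_\Omega$.}
\end{equation}
In particular, $p_*$ is an exact functor $\cP_L\to\cP_K$.

Let $S\subset F_\Omega$ be a stable subobject of phase $\phi$. It comes from a
subobject $B\subset F_L$ for some $L$. Then
$0\ne p_*B\subset p_*F_L=F^{\oplus[L:K]}$, so the irreducible object $F$ is a
quotient of $p_*B$. By \eqref{eq:push}, all stable factors of $F_\Omega$ are
isomorphic to $S$. Let $n$ be their number.

Finally, $\End(F)$ is a finite dimensional division algebra over $K$. It is a
field, since separably closed fields have trivial Brauer group. We embed it in
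$\Omega$ and now take $L:=\End(F)$. Then $L$ acts on $F_L=F\otimes_KL$ through
each of the two factors. Let $B\in\cP_L$ be the largest quotient of $F_L$ on
which the two actions agree. By the exactness of $p_*$, we have
$p_*B=F\otimes_LL=F$. So \eqref{eq:push} shows that $[L:K]$ divides $n$.
\end{proof}

\end{document}
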